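\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\newcommand{\I}{\mathbb{I}}
\newcommand{\J}{\mathbb{J}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pri}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Id}{\mathcal{I}}
\newcommand{\Jd}{\mathcal{J}}
\newcommand{\pr}{\mathrm{pr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Topological types of Borel function spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spaces $C_p(X)$ of continuous real functions on countable Tychonoff spaces $X$, with the pointwise topology, are considered. We prove that for every countable ordinal $\xi\ge4$ there are exactly continuum many topological types of spaces $C_p(X)$ of the exact Borel class $\mathbf\Pi^0_\xi$. To each nonempty subset $E$ of the Hilbert cube we assign a countable space $X_E$ with one accumulation point, and we classify the spaces $C_p(X_E)$ by identifying them as absorbing sets. By means of cohomological dimension we then find, within any one of these Borel classes, spaces $C_p(X_S)$ indexed by the sets $S$ of primes such that $C_p(X_S)$ embeds in $C_p(X_T)$ as a closed set if and only if $S\subset T$. All of them have the same finite-dimensional closed subspaces.
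\end{abstract}
\maketitle

\section{Introduction}
The letter $X$ always denotes a countable, nondiscrete Tychonoff space. All other spaces, apart from CW complexes, are separable and metrizable, and maps are continuous.

Let $C_p(X)\subset\R^X$ be the space of continuous real functions on $X$ with the topology of pointwise convergence. The classification of these spaces up to homeomorphism (written $\cong$) begins with their descriptive complexity. The space $C_p(X)$ is never $G_{\delta\sigma}$~\cite{DGLM}, and its Borel class can be arbitrarily high~\cite{LMP}. T.~Dobrowolski, W.~Marciszewski and J.~Mogilski~\cite{DMM} proved that all $F_{\sigma\delta}$-spaces $C_p(X)$ are homeomorphic, so they are copies of $c_0$ with the product topology. R.~Cauty, Dobrowolski and Marciszewski~\cite{CDM} showed that a Borel space $C_p(X)$ always has an exact multiplicative class $\mathbf\Pi^0_\xi\setminus\mathbf\Sigma^0_\xi$ and that its topological type is determined by its closed subspaces. They also showed that the absorber of each class $\mathbf\Pi^0_\xi$, $\xi\ge3$, is of the form $C_p(X)$.

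These results suggested that the Borel class alone might determine the type. Cauty~\cite{Ca} disproved this by finding a second type in each class $\mathbf\Pi^0_\xi$ with $\xi\ge4$. His example left the following problem (see the survey~\cite{Ma}): are there infinitely many, or even continuum many, pairwise nonhomeomorphic spaces $C_p(X)$ of a given Borel class? As far as we know, two has remained the best lower bound.

We solve the problem for all Borel classes. \emph{For every countable ordinal $\xi\ge4$, the spaces $C_p(X)$ in $\mathbf\Pi^0_\xi\setminus\mathbf\Sigma^0_\xi$ have exactly $2^{\aleph_0}$ topological types.} Thus the number of types jumps from one to the largest possible value immediately above $F_{\sigma\delta}$. The same count holds in each projective class.

\

The method comes from the work of T.~Banakh, P.~Krupski and K.~Omiljanowski~\cite{BKO} on hyperspaces of compacta with finitely many accumulation points. They code complicated sets by such compacta and use the fact that, for a coideal in a Lawson semilattice, a coding can be upgraded to strong universality. The uniqueness of absorbing sets then gives the topological type. We run this scheme for function spaces, with a new class of spaces in place of a Borel class.

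For a nonempty set $E$ in the Hilbert cube $Q$, we consider an ideal of sequences which have finitely many accumulation points in $Q$, none of them in $E$, and which approach these points at a prescribed rate. It defines a countable space $X_E$ with one nonisolated point. The construction is a Hilbert cube version of the branch filters of~\cite{LMP}. Write $E\preceq F$ if $E$ is a countable union of preimages of $F$ under maps defined on $G_\delta$-sets. In Section~\ref{s:abs} we obtain the classification
$$C_p(X_E)\cong C_p(X_F)\quad\Longleftrightarrow\quad E\preceq F\ \text{ and }\ F\preceq E.$$
It requires no definability of $E$ and $F$. We do not claim that the spaces $C_p(X_E)$ exhaust all Borel types.

\

It remains to find many inequivalent sets of low complexity. In Section~\ref{s:large} we construct, for each prime $p$, an $F_{\sigma\delta}$-set $E_p$ lying in a compactum of cohomological dimension at most $1$ modulo every other prime. We show that $E_p\preceq F$ fails for every set $F$, however complicated, that is covered by countably many compacta of finite cohomological dimension modulo $p$. The proof goes through a decreasing sequence of infinite-dimensional compacta. Connectedness of such compacta was used earlier as an obstruction to universality by Cauty~\cite{Ca} and by Banakh and Cauty~\cite{BC}. What we add is an obstruction that depends on the prime. A related phenomenon, the existence of continuum many compacta that are pairwise not $\sigma$-homeomorphic, was found by T.~Kihara and A.~Pauly~\cite{KP} by computability-theoretic means.

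Section~\ref{s:main} combines the two parts. In each class under consideration we get spaces $C_p(X_S)$, indexed by the sets $S$ of primes, such that
$$C_p(X_S)\cong C_p(X_T)\iff S=T,\qquad C_p(X_S)\times C_p(X_T)\cong C_p(X_{S\cup T}).$$
Finite-dimensional closed subspaces cannot tell them apart.

\section{Spaces $C_p(X_E)$ and their Borel classes}

We put $\I=[0,1]$, $\J=[-1,1]$ and $Q=\I^\w$. The absolute Borel and projective classes are denoted as in~\cite{Ke}. In particular, $\mathbf\Pi^0_3$ consists of the absolute $F_{\sigma\delta}$-sets, and the class $\mathcal M_\alpha$ of the older literature is $\mathbf\Pi^0_{1+\alpha}$. The dual of a class $\mathbf\Gamma$ is $\check{\mathbf\Gamma}$.

An \emph{ideal} $\Id$ on a countable set $D$ is assumed to contain all finite sets and some infinite set, but not $D$ itself. Let $X(\Id)=D\cup\{\infty\}$ be the space in which the points of $D$ are isolated and the neighborhoods of $\infty$ are the complements of members of $\Id$. Put
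$$c(\Id)=\{x\in(-1,1)^D:\ \{d:|x_d|>\e\}\in\Id\ \text{ for every }\e>0\}.$$
Subtracting the value at $\infty$ and applying $t\mapsto t/(1+|t|)$ in each coordinate, we see that $C_p(X(\Id))\cong\R\times c(\Id)$. The coordinates in an infinite member of $\Id$ are unrestricted, so $c(\Id)$ has a factor $(-1,1)^\w$. Hence
\begin{equation}\label{e:cp}
C_p(X(\Id))\cong c(\Id).
\end{equation}

Fix a base $(U_n)_{n\in\w}$ of nonempty open sets in $Q$ with $\diam U_n\to0$. For $a\in Q$, $S\subset\w$ and $m\in\N$, let
\begin{itemize}
\item $N(a)=\{n\in\w: a\in\cl U_n\}$;
\item $S'$ be the set of points of $Q$ each neighborhood of which contains $U_n$ for infinitely many $n\in S$;
\item $\Jd_m$ be the family of all subsets of unions $N(a_1)\cup\dots\cup N(a_m)$, where $a_1,\dots,a_m\in Q$, and $\Jd=\bigcup_m\Jd_m$.
\end{itemize}
We have $(S\cup T)'=S'\cup T'$ and $\w'=Q$. Moreover, $S'=\emptyset$ for finite $S$, and $S'=\{a\}$ for every infinite $S\subset N(a)$. Thus $S'$ is finite for $S\in\Jd$, and $\w\notin\Jd$. By compactness of $Q^m$,
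\begin{equation}\label{e:fin}
S\in\Jd_m\iff\text{every finite subset of $S$ belongs to $\Jd_m$.}
\end{equation}
If $n$ is identified with a point of $U_n\times\{2^{-n}\}\subset Q\times\I$, then $S'$ becomes the derived set of $S$. The closures of infinite members of $\Jd$ then belong to the hyperspace $\mathcal A_\w(Q\times\I)$ of~\cite{BKO}.

From now on $D=\w\times\w$, and $\pr:D\to\w$ is the first projection. For a nonempty set $E\subset Q$ define
$$\Id_E=\{T\subset D:\ \pr(T)\in\Jd\ \text{ and }\ \pr(T)'\cap E=\emptyset\}.$$
This is an ideal, and it contains each column $\{n\}\times\w$. Put $X_E=X(\Id_E)$ and $c_E=c(\Id_E)$. For $x\in\J^D$ and $k\in\N$ let
$$S_k(x)=\{n\in\w:\ |x_{n,j}|>1/k\ \text{ for some }j\}.$$
A point $x\in(-1,1)^D$ belongs to $c_E$ if and only if $S_k(x)\in\Jd$ and $S_k(x)'\cap E=\emptyset$ for all $k$. Each set $\{x:n\in S_k(x)\}$ is open. So, by~\eqref{e:fin},
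\begin{equation}\label{e:closed}
\{x\in\J^D: S_k(x)\cap\Lambda\in\Jd_m\}\quad\text{is closed for every $\Lambda\subset\w$.}
\end{equation}

Let $B$ and $E$ be subsets of compacta $K$ and $L$, respectively. We write $B\preceq E$ if there are $G_\delta$-sets $G_i\subset K$ and maps $\varphi_i:G_i\to L$, $i\in\w$, such that
$$B=\bigcup_{i\in\w}\varphi_i^{-1}(E).$$
For $E\ne\emptyset$, let $\C_E$ be the class of spaces $C$ such that $K\setminus C\preceq E$ for some compactum $K\supset C$.

\begin{lemma}\label{l:basic}
The relation $\preceq$ is reflexive and transitive. If $E\neq\emptyset$, then
\begin{enumerate}
\item the sets $B\subset K$ with $B\preceq E$ include all $G_{\delta\sigma}$-sets and are closed under countable unions;
\item if $C\in\C_E$, then $K\setminus C\preceq E$ for every embedding of $C$ in a compactum $K$;
\item every $F_{\sigma\delta}$-subset of a member of $\C_E$ belongs to $\C_E$.
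\end{enumerate}
\end{lemma}

\begin{proof}
A composition of two maps with $G_\delta$ domains has a $G_\delta$ domain, which gives transitivity. For (1), use constant maps with values in $E$.

(2). Let $C_1\subset K_1$ and $C_2\subset K_2$ be homeomorphic. By the Lavrentiev theorem, there is a homeomorphism $h:G_2\to G_1$ between $G_\delta$-sets $G_i\supset C_i$ with $h(C_2)=C_1$. Then
$$K_2\setminus C_2=(K_2\setminus G_2)\cup h^{-1}(K_1\setminus C_1).$$
Hence $K_1\setminus C_1\preceq E$ implies $K_2\setminus C_2\preceq E$.

(3). If $T$ is $F_{\sigma\delta}$ in $K$, apply (1) to $K\setminus(C\cap T)=(K\setminus C)\cup(K\setminus T)$.
\end{proof}

\begin{lemma}\label{l:upper}
$\J^D\setminus c_E\preceq E$. In particular, $c_E\in\C_E$.
\end{lemma}

\begin{proof}
For $s\in\w$ and $k\in\N$, put $\Lambda_s=\{n:U_n\subset U_s\}$ and
$$G_{k,s}=\{x\in\J^D:\ S_k(x)\cap\Lambda_s\text{ is infinite and belongs to }\Jd_1\}.$$
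By~\eqref{e:closed}, this is a $G_\delta$-set. For $x\in G_{k,s}$, let $\varphi_{k,s}(x)$ be the unique point $a$ with $S_k(x)\cap\Lambda_s\subset N(a)$. Note that $a\in S_k(x)'$. If $n\in S_k(x)\cap\Lambda_s$, then $n\in S_k(y)$ for all $y\in G_{k,s}$ near $x$, and so $\varphi_{k,s}(x),\varphi_{k,s}(y)\in\cl U_n$. Since $n$ can be arbitrarily large, $\varphi_{k,s}$ is continuous.

Conversely, let $S_k(x)\subset N(a_1)\cup\dots\cup N(a_m)$ with distinct $a_i$, and let $a\in S_k(x)'$. Then $a$ is one of the $a_i$. Choose $U_s\ni a$ whose closure misses the others. The set $S_k(x)\cap\Lambda_s$ is infinite and is contained in $N(a)$, so $x\in G_{k,s}$ and $\varphi_{k,s}(x)=a$. Consequently,
$$\J^D\setminus c_E=\bigl(\J^D\setminus(-1,1)^D\bigr)\cup\bigcup_k\{x:S_k(x)\notin\Jd\}\cup\bigcup_{k,s}\varphi_{k,s}^{-1}(E).$$
The first set on the right is $F_\sigma$, and the second is $G_{\delta\sigma}$ by~\eqref{e:closed}. Apply Lemma~\ref{l:basic}(1).
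\end{proof}

The cube $[0,\frac12]^D$ is a Lawson semilattice under the coordinatewise maximum $\vee$. The set $c_E$ meets it in a coideal: $x\vee y\in c_E$ if and only if $x,y\in c_E$. This allows us to combine codings.

\begin{lemma}\label{l:lower}
If $B$ is a subset of a compactum $K$ and $B\preceq E$, then there is a map $r:K\to[0,\frac12]^D$ such that $r^{-1}(c_E)=K\setminus B$.
\end{lemma}

\begin{proof}
Suppose first that $B=\varphi^{-1}(E)$ for a single map $\varphi:G\to Q$, where $G$ is the intersection of a decreasing sequence of open sets $W_n\subset K$. Choose open sets $O_n\subset W_n$ with $O_n\cap G=\varphi^{-1}(U_n)$, and maps $h_n:K\to\I$ with $h_n^{-1}(0)=K\setminus O_n$. Put
$$r(y)_{n,j}=\min\{\tfrac12,\ jh_n(y)\}.$$
For each $k\ge3$ we have $S_k(r(y))=\{n:y\in O_n\}$. This set is finite if $y\notin G$, and it is an infinite subset of $N(\varphi(y))$ if $y\in G$. Hence $r(y)\notin c_E$ exactly when $y\in G$ and $\varphi(y)\in E$.

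In general, $B=\bigcup_iB_i$ with $B_i$ as above. Take the corresponding maps $r_i$ and let $r=\bigvee_i2^{-i}r_i$. This map is continuous, and
$$\{d:r(y)_d>\e\}=\bigcup_i\{d:r_i(y)_d>2^i\e\},$$
where only finitely many terms are nonempty. So $r(y)\in c_E$ if and only if $r_i(y)\in c_E$ for all $i$.
\end{proof}

\begin{theorem}\label{t:class}
Let $\mathbf\Gamma$ be one of the classes $\mathbf\Pi^0_\xi$ $(3\le\xi<\w_1)$, $\mathbf\Sigma^1_n$, $\mathbf\Pi^1_n$ $(n\in\N)$. If $E\in\check{\mathbf\Gamma}\setminus\mathbf\Gamma$, then $C_p(X_E)\in\mathbf\Gamma\setminus\check{\mathbf\Gamma}$.
\end{theorem}

\begin{proof}
The class $\check{\mathbf\Gamma}$ is closed under countable unions and under preimages by maps with Polish domains. Hence $c_E\in\mathbf\Gamma$ by Lemma~\ref{l:upper}. By Lemma~\ref{l:lower}, the set $Q\setminus E\notin\check{\mathbf\Gamma}$ is a preimage of $c_E$, so $c_E\notin\check{\mathbf\Gamma}$. It remains to use~\eqref{e:cp}.
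\end{proof}

\section{Background on absorbers in the Hilbert cube}

Let $M$ be a copy of the Hilbert cube. A closed set $Z\subset M$ is a \emph{$Z$-set} if the identity of $M$ is a uniform limit of maps whose images miss $Z$. A \emph{$\sigma Z$-set} is a countable union of $Z$-sets, and a \emph{$Z$-embedding} is an embedding whose image is a $Z$-set.

\begin{fact}[{\cite[Chapter 5]{vM}}]\label{f:Z}
Compact subsets of $(-1,1)^\w$ are $Z$-sets in $\J^\w$, and closed $\sigma Z$-sets are $Z$-sets. A map $f:Q\to M$ which is a $Z$-embedding on a closed set $B$ is a uniform limit of $Z$-embeddings equal to $f$ on $B$.
\end{fact}

Let $\C$ be a topological class of spaces which contains all closed subspaces of its members. A set $A\subset M$ is \emph{strongly $\C$-universal} in $M$ if the following holds for every $C\subset Q$ in $\C$ and every closed $B\subset Q$. Each map $f:Q\to M$ which is a $Z$-embedding on $B$ is a uniform limit of $Z$-embeddings $g$ such that
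$$g|B=f|B\quad\text{and}\quad g^{-1}(A)\setminus B=C\setminus B.$$
The set $A$ is a \emph{$\C$-absorber} in $M$ if
\begin{itemize}
\item $A\in\C$,
\item $A$ is contained in a $\sigma Z$-set of $M$,
\item $A$ is strongly $\C$-universal in $M$.
\end{itemize}
The following uniqueness theorem goes back to M.~Bestvina and J.~Mogilski~\cite{BM}.

\begin{fact}[{\cite{DvMM}, \cite[Chapter 5]{vM}}]\label{f:unique}
If $A_i$ is a $\C$-absorber in a Hilbert cube $M_i$, $i=1,2$, then some homeomorphism $M_1\to M_2$ carries $A_1$ onto $A_2$.
\end{fact}

\section{Absorbing properties and classification of $C_p(X_E)$}\label{s:abs}

The next lemma is the passage from a coding to strong universality, in the form we need. Results of this kind are proved for function spaces in~\cite{CDM} and used for semilattices in~\cite[Section 5]{BKO}. We give a direct argument along the lines of~\cite[Section 9]{BKO}.

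\begin{lemma}\label{l:su}
Let $\Id$ be an ideal on a countable set $\Delta$. Suppose that for each $C\subset Q$ in $\C$ there is a map $r:Q\to[0,\frac12]^\Delta$ with $r^{-1}(c(\Id))=C$. Then $c(\Id)$ is strongly $\C$-universal in $\J^\Delta$.
\end{lemma}

\begin{proof}
Identify $\Delta$ with $\w$ and use the metric $\rho(x,z)=\max_k2^{-k}|x_k-z_k|$ on $\J^\Delta$. Let $C$, $B$, $f$ and $\e>0$ be given. By Fact~\ref{f:Z}, we may assume that $f$ is a $Z$-embedding.

Choose an infinite set $T\in\Id$ and a function $\tau:T\to\w$ which takes each value infinitely often. Define $h:Q\to[0,\frac12]^\Delta$ by
$$h(y)_k=\tfrac12y_{\tau(k)}\ \text{ for }k\in T,\qquad h(y)_k=r(y)_k\ \text{ for }k\notin T.$$
Then $h^{-1}(c(\Id))=C$, and $y$ is determined by any cofinite set of coordinates of $h(y)$. Put
$$\mu(y)=\tfrac14\min\{\e,\rho(f(y),f(B))\},\qquad\lambda_k(y)=\min\{1,2^k\mu(y)\},$$
with $\mu=\e/4$ if $B=\emptyset$, and define
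$$g(y)_k=(1-\lambda_k(y))f(y)_k+\lambda_k(y)h(y)_k.$$
We have $\rho(f(y),g(y))\le2\mu(y)$. So $g$ is $\e$-close to $f$, agrees with $f$ on $B$, and maps $Q\setminus B$ off $f(B)$.

For $y\notin B$, all $\lambda_k(y)$ are positive and almost all are equal to $1$. Thus $g(y)$ lies in $(-1,1)^\Delta$ and differs from $h(y)$ in finitely many coordinates. It follows that $g$ is one-to-one and that $g^{-1}(c(\Id))\setminus B=C\setminus B$. Finally, $g(Q)$ is the union of the $Z$-set $f(B)$ and a $\sigma$-compact subset of $(-1,1)^\Delta$, so it is a $Z$-set.
\end{proof}

\begin{theorem}\label{t:abs}
For every nonempty $E\subset Q$, the set $c_E$ is a $\C_E$-absorber in $\J^D$.
\end{theorem}

\begin{proof}
We have $c_E\in\C_E$ by Lemma~\ref{l:upper}. Strong universality follows from Lemmas~\ref{l:basic}(2), \ref{l:lower} and~\ref{l:su}. The sets $Z_m=\{x:S_2(x)\in\Jd_m\}$ are closed by~\eqref{e:closed}, and they cover $c_E$. If all but finitely many coordinates of a point are replaced by $1$, the resulting point $x$ has $S_2(x)=\w\notin\Jd$. Therefore each $Z_m$ is a $Z$-set.
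\end{proof}

\begin{theorem}\label{t:classif}
Let $E,F\subset Q$ be nonempty.
\begin{enumerate}
\item A space is homeomorphic to a closed subset of $C_p(X_E)$ if and only if it belongs to $\C_E$.
\item $C_p(X_E)$ is homeomorphic to a closed subset (equivalently, to an $F_{\sigma\delta}$-subset) of $C_p(X_F)$ if and only if $E\preceq F$.
\item $C_p(X_E)\cong C_p(X_F)$ if and only if $E\preceq F$ and $F\preceq E$.
\item If $E\preceq E\cup F$ and $F\preceq E\cup F$, then $C_p(X_E)\times C_p(X_F)\cong C_p(X_{E\cup F})$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use~\eqref{e:cp} throughout.

(1). Closed subsets of $c_E$ belong to $\C_E$ by Lemma~\ref{l:basic}(3). Conversely, if $C\subset Q$ is in $\C_E$, then Theorem~\ref{t:abs} gives an embedding $g:Q\to\J^D$ with $g(C)=g(Q)\cap c_E$.

(2). If $E\preceq F$, then $c_E\in\C_E\subset\C_F$, and (1) applies. Conversely, suppose that $c_E$ is homeomorphic to an $F_{\sigma\delta}$-subset of $c_F$. Then $c_E\in\C_F$. By (1), $c_E$ contains a closed copy of $Q\setminus E$. Hence $Q\setminus E\in\C_F$, and $E\preceq F$ by Lemma~\ref{l:basic}(2).

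(3). Necessity follows from (2). If both relations hold, then $\C_E=\C_F$, and we apply Theorem~\ref{t:abs} and Fact~\ref{f:unique}.

(4). The product $c_E\times c_F$ equals $c(\Id)$, where $\Id$ is the direct sum of $\Id_E$ and $\Id_F$. It belongs to $\C_{E\cup F}$ by Lemma~\ref{l:upper} and the hypothesis, and it is covered by the $Z$-sets $Z_m\times\J^D$. Every set $B\preceq E\cup F$ is a union $B_1\cup B_2$ with $B_1\preceq E$ and $B_2\preceq F$. The corresponding pair of maps from Lemma~\ref{l:lower} verifies the assumption of Lemma~\ref{l:su}. So $c_E\times c_F$ is a $\C_{E\cup F}$-absorber, and Fact~\ref{f:unique} applies.
\end{proof}

\section{Background on cohomological dimension}

We use \v Cech cohomology of compact pairs, with coefficients in the field $\Z_p=\Z/p\Z$ unless stated otherwise. It is continuous with respect to decreasing intersections and satisfies excision for arbitrary compact pairs. It has cup products $H^*(Y,A)\otimes H^*(Y,B)\to H^*(Y,A\cup B)$ for all closed $A,B\subset Y$.

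For a compactum $L$ and an abelian group $G$, the inequality $\dim_GL\le n$ means that $H^i(L,A;G)=0$ for all $i>n$ and all closed $A\subset L$. For $n\ge1$, it holds if and only if the Eilenberg--MacLane complex $K(G,n)$ is an absolute extensor for $L$; see~\cite{Dr2}. If $p\ne q$ are primes, the Bockstein sequence for multiplication by $q$ on $\Z[1/p]$ gives
\begin{equation}\label{e:bock}
\dim_{\Z_q}L\le\dim_{\Z[1/p]}L.
\end{equation}

We need A.~Dranishnikov's generalization of the Eilenberg--Borsuk theorem.

\begin{fact}[\cite{Dr1}; see also \cite{DD}]\label{f:EB}
Let $M$ and $N$ be countable CW complexes whose join $M*N$ is an absolute extensor for a compactum $K$. Then every map from a closed subset of $K$ to $M$ extends over an open set $W\subset K$ such that $N$ is an absolute extensor for $K\setminus W$.
\end{fact}

The second tool is a standard consequence of the Leray spectral sequence.

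\begin{lemma}\label{l:leray}
Let $\varphi:Y\to L$ be a map of compacta, with $\dim_{\Z_p}L\le n$. For $i=0,\dots,n$, let $A_i\subset Y$ be closed and let $v_i\in H^{t_i}(Y,A_i)$ restrict to zero on $(\varphi^{-1}(b),\varphi^{-1}(b)\cap A_i)$ for every $b\in L$. Then $v_0\cdots v_n=0$ in $H^*(Y,A_0\cup\dots\cup A_n)$.
\end{lemma}

\begin{proof}
For closed $A\subset Y$, consider the Leray spectral sequence of $\varphi$ with coefficients in the constant sheaf on $Y\setminus A$ extended by zero:
$$E_2^{s,t}=H^s(L;\mathcal H^t)\Longrightarrow H^{s+t}(Y,A).$$
The stalk of $\mathcal H^t$ at $b$ is $H^t(\varphi^{-1}(b),\varphi^{-1}(b)\cap A)$. The associated decreasing filtrations $F^s$ are multiplicative, that is, the cup product maps $F^s\otimes F^{s'}$ into $F^{s+s'}$; see~\cite[IV.4 and IV.6]{Br}. The subspace $F^1$ is the kernel of the edge map to $H^0(L;\mathcal H^t)$, so it consists of the classes which vanish on all fibers. Hence $v_0\cdots v_n\in F^{n+1}$. The assumption on $L$ implies that $H^s(L;\mathcal S)=0$ for $s>n$ and every sheaf $\mathcal S$ of $\Z_p$-modules~\cite[II.16]{Br}. Therefore $F^{n+1}=0$.
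\end{proof}

\section{Large compacta in $Q$}\label{s:large}

Fix a prime $p$. For a finite set $A\subset\w$ put
$$\partial_A=\{x\in Q: x_m\in\{0,1\}\text{ for some }m\in A\}.$$
Let $u_m\in H^1(Q,\partial_{\{m\}})$ be the pullback of a generator of $H^1(\I,\{0,1\})$ by the $m$-th projection. Let $u_A\in H^{|A|}(Q,\partial_A)$ be the product of the classes $u_m$, $m\in A$, in increasing order, with $u_\emptyset=1$. By the K\"unneth formula, $u_A\neq0$.

We call $A$ \emph{essential on} a compactum $Y\subset Q$ if $u_A$ has a nonzero restriction to $(Y,Y\cap\partial_A)$, and \emph{inessential} otherwise. Essentiality is preserved when $A$ is decreased or $Y$ is increased. The empty set is essential on $Y$ exactly when $Y\ne\emptyset$. An arbitrary set $J\subset\w$ is \emph{essential on} $Y$ if all its finite subsets are.

\begin{lemma}\label{l:ess}
Let $A,B\subset\w$ be finite, let $J\subset\w$, and let $Y,Y_1,Y_2\subset Q$ be compact.
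\begin{enumerate}
\item If $J$ is essential on each term of a decreasing sequence of compacta, then it is essential on their intersection.
\item If $A$ is inessential on $Y$, then it is inessential on some closed neighborhood of $Y\cup\partial_A$ in $Q$.
\item If $A$ and $B$ are disjoint, $A$ is inessential on $Y_1$ and $B$ is inessential on $Y_2$, then $A\cup B$ is inessential on $Y_1\cup Y_2$.
\item If $J$ is essential on $Y$, $m\in J$ and $t\in\I$, then $J\setminus\{m\}$ is essential on $\{x\in Y:x_m=t\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the continuity of \v Cech cohomology.

(2). By excision, $A$ is inessential on $Y\cup\partial_A$. This set is the intersection of a decreasing sequence of its closed neighborhoods, so (1) applies.

(3). Put $Y=Y_1\cup Y_2$. By excision and the exact sequence of a triple, the restriction of $u_A$ to $Y$ comes from $H^*(Y,Y_1\cup(Y\cap\partial_A))$. Likewise, that of $u_B$ comes from $H^*(Y,Y_2\cup(Y\cap\partial_B))$. Their product therefore comes from $H^*(Y,Y)=0$.

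(4). For $\delta>0$ let $P=\{s\in\I:|s-t|\ge\delta\}$. Since $H^1(P,P\cap\{0,1\})=0$, the set $\{m\}$ is inessential on $\{x\in Y:x_m\in P\}$. By (3), $J\setminus\{m\}$ is essential on $\{x\in Y:|x_m-t|\le\delta\}$. Let $\delta\to0$ and use (1).
\end{proof}

We call a compactum $Y\subset Q$ \emph{$p$-large} if there is an infinite set $J\subset\w$, a \emph{witness} for $Y$, such that
\begin{itemize}
\item $J$ is essential on $Y$;
\item for all but finitely many $m\in\w\setminus J$, no point $x\in Y$ has $x_m=0$.
\end{itemize}
For example, $Q$ is $p$-large with witness $\w$. If $J$ is a witness for $Y$, then any cofinite subset of $J$ which is essential on a closed set $F\subset Y$ is a witness for $F$. So we have the following observation.
\begin{itemize}
\item[($*$)] If $J$ is a witness for $Y$ and a closed set $F\subset Y$ is not $p$-large, then every cofinite subset of $J$ contains a finite set inessential on $F$.
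\end{itemize}

The next proof follows the classical argument for the countable sum theorem for weakly infinite-dimensional spaces (cf.~\cite[Section 6.1]{En}).

\begin{lemma}\label{l:avoid}
If $Y$ is $p$-large and none of the closed sets $F_j\subset Y$, $j\in\w$, is $p$-large, then $Y\setminus\bigcup_jF_j$ contains a $p$-large compactum.
\end{lemma}

\begin{proof}
Let $J$ be a witness for $Y$. Using ($*$), choose pairwise disjoint finite sets $A_j\subset J$ such that $A_j$ is inessential on $F_j$. Setting aside one new element of $J$ at each step, we ensure that $J^*=J\setminus\bigcup_jA_j$ is infinite. By Lemma~\ref{l:ess}(2), $A_j$ is inessential on a closed neighborhood $V_j$ of $F_j\cup\partial_{A_j}$. Put
$$Y_n=Y\setminus\bigcup_{j\le n}\Int V_j,\qquad Y^*=\bigcap_nY_n.$$
If a finite set $B\subset J^*$ were inessential on $Y_n$, then, by Lemma~\ref{l:ess}(3), the set $B\cup A_0\cup\dots\cup A_n\subset J$ would be inessential on $Y_n\cup V_0\cup\dots\cup V_n\supset Y$. This is impossible. Thus $J^*$ is essential on each $Y_n$, and hence on $Y^*$.

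The compactum $Y^*$ misses all the sets $F_j$ and $\partial_{A_j}$. In particular, $x_m\ne0$ for $x\in Y^*$ and $m\in J\setminus J^*$. So $J^*$ is a witness for $Y^*$.
\end{proof}

\begin{lemma}\label{l:fiber}
Every map $\varphi:Y\to L$ from a $p$-large compactum to a compactum with $\dim_{\Z_p}L<\infty$ has a $p$-large fiber.
\end{lemma}

\begin{proof}
Suppose not. Let $J$ be a witness for $Y$, and let $J_0\subset J$ be cofinite. By ($*$) and Lemma~\ref{l:ess}(2), for each $b\in L$ some finite subset of $J_0$ is inessential on a neighborhood of $\varphi^{-1}(b)$. It is then inessential on all fibers over a neighborhood of $b$. Since $L$ is compact, a union of finitely many of these sets is a finite subset of $J_0$ which is inessential on every fiber.

Let $\dim_{\Z_p}L\le n$. Repeating the argument, we find pairwise disjoint finite sets $A_0,\dots,A_n\subset J$, each inessential on every fiber. By Lemma~\ref{l:leray}, their union is inessential on $Y$, a contradiction.
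\end{proof}

\begin{lemma}\label{l:Kp}
There is a $p$-large compactum $K_p\subset Q$ such that $\dim_{\Z_q}K_p\le1$ for every prime $q\ne p$.
\end{lemma}

\begin{proof}
Let $M$ be the mapping telescope of the $p$-fold covering of the circle. It is a locally finite polyhedron of type $K(\Z[1/p],1)$. Let $N$ be a countable complex of type $K(\Z_p,1)$. The reduced integral homology of $M$ is $\Z[1/p]$ in degree $1$, and that of $N$ is annihilated by $p$. So $M*N$ is acyclic. Being simply connected, it is contractible, and hence it is an absolute extensor for $Q$.

For each finite union $A$ of sets $\cl U_n$ there are countably many homotopy classes of maps $A\to M$. List representatives of all these classes, for all $A$, as $f_j:A_j\to M$, $j\in\w$. By Fact~\ref{f:EB}, $f_j$ extends over an open set $W_j\subset Q$ with $\dim_{\Z_p}(Q\setminus W_j)\le1$. No two-element set is essential on $Q\setminus W_j$, so this compactum is not $p$-large. Lemma~\ref{l:avoid} yields a $p$-large compactum $K_p\subset\bigcap_jW_j$.

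Let $f:A\to M$ be a map on a closed set $A\subset K_p$. It extends over a neighborhood of $A$ in $Q$, so it is homotopic to $f_j|A$ for some $j$ with $A\subset A_j$. As $f_j|A$ extends over $K_p$, so does $f$, by the homotopy extension theorem. Thus $\dim_{\Z[1/p]}K_p\le1$, and~\eqref{e:bock} completes the proof.
\end{proof}

Consider the $F_{\sigma\delta}$-set
$$\Theta=\{x\in Q: x_m=0\text{ for infinitely many }m\},$$
a variant of the set $\Pi_3$ from~\cite{BKO}.

\begin{lemma}\label{l:theta}
Let $Y$ be $p$-large. Then $Y\not\subset\Theta$, and for each $i\in\w$ there is $m\ge i$ such that $\{x\in Y:x_m=0\}$ is $p$-large.
\end{lemma}

\begin{proof}
Let $J$ be a witness for $Y$. By Lemma~\ref{l:ess}(4) and compactness, some $x\in Y$ has $x_m=\frac12$ for all $m\in J$. This point has only finitely many zero coordinates. For the second assertion, take $m\in J$ with $m\ge i$. By Lemma~\ref{l:ess}(4), $J\setminus\{m\}$ is a witness for $\{x\in Y:x_m=0\}$.
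\end{proof}

\begin{theorem}\label{t:obstr}
Let $K\subset Q$ be $p$-large, and let $F$ be any subset of a union of compacta $L_j\subset Q$, $j\in\w$, with $\dim_{\Z_p}L_j<\infty$. Then $\Theta\cap K\not\preceq F$.
\end{theorem}

\begin{proof}
Suppose that $\Theta\cap K=\bigcup_i\varphi_i^{-1}(F)$, where $\varphi_i:G_i\to Q$ and $G_i$ is $G_\delta$ in $Q$. Replacing $\varphi_i$ by its restrictions to the $G_\delta$-sets $\varphi_i^{-1}(L_j)$, we may assume that each $\varphi_i$ takes values in a single compactum $L_j$.

We claim that, for each $i$, every $p$-large $Y\subset K$ contains a $p$-large compactum disjoint from $\varphi_i^{-1}(F)$. Write $Y\setminus G_i$ as a countable union of compacta. If one of them is $p$-large, we are done. Otherwise, Lemma~\ref{l:avoid} gives a $p$-large compactum in $Y\cap G_i$. By Lemma~\ref{l:fiber}, this compactum contains a $p$-large compactum $Y^*$ on which $\varphi_i$ has a constant value $b$. By Lemma~\ref{l:theta}, some point of $Y^*$ lies outside $\Theta$, and therefore outside $\varphi_i^{-1}(F)$. Hence $b\notin F$, which proves the claim.

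Applying the claim and Lemma~\ref{l:theta} alternately, we construct $p$-large compacta $K=Y_0\supset Y_1\supset\cdots$ and numbers $m_i\ge i$ such that
$$Y_{i+1}\cap\varphi_i^{-1}(F)=\emptyset\quad\text{and}\quad Y_{i+1}\subset\{x:x_{m_i}=0\}.$$
A point of $\bigcap_iY_i$ belongs to $\Theta\cap K$ but to none of the sets $\varphi_i^{-1}(F)$, a contradiction.
\end{proof}

\section{Function spaces of a fixed Borel class}\label{s:main}

Let $\Pri$ denote the set of primes.

\begin{theorem}\label{t:main}
Let $\mathbf\Gamma$ be one of the classes $\mathbf\Pi^0_\xi$ $(4\le\xi<\w_1)$, $\mathbf\Sigma^1_n$, $\mathbf\Pi^1_n$ $(n\in\N)$. There are countable Tychonoff spaces $X_S$, $S\subset\Pri$, each with exactly one nonisolated point, such that for all $S,T\subset\Pri$:
\begin{enumerate}
\item $C_p(X_S)\in\mathbf\Gamma\setminus\check{\mathbf\Gamma}$;
\item $C_p(X_S)$ is homeomorphic to a closed subset (equivalently, to an $F_{\sigma\delta}$-subset) of $C_p(X_T)$ if and only if $S\subset T$;
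\item $C_p(X_S)\times C_p(X_T)\cong C_p(X_{S\cup T})$;
\item a finite-dimensional space is homeomorphic to a closed subset of $C_p(X_S)$ if and only if it belongs to $\mathbf\Gamma$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $K_0\subset Q$ be a Cantor set and let $E_0\subset K_0$ be $\check{\mathbf\Gamma}$-complete. This means that $E_0\in\check{\mathbf\Gamma}$ and that every $\check{\mathbf\Gamma}$-subset of a zero-dimensional Polish space is a preimage of $E_0$ under some map. In particular, $E_0\notin\mathbf\Gamma$; see~\cite[Sections 22 and 37]{Ke}.

For $q\in\Pri$ put $E_q=\Theta\cap K_q$, where $K_q$ is given by Lemma~\ref{l:Kp}. Choose embeddings $e_q:Q\to Q$, $q\in\Pri\cup\{0\}$, with pairwise disjoint images, and define
$$E(S)=\bigcup_{q\in S\cup\{0\}}e_q(E_q),\qquad X_S=X_{E(S)}.$$
The map $e_q$ shows that $E_q\preceq E(S)$ for $q\in S\cup\{0\}$. The inclusions of the cubes $e_q(Q)$, $q\in S\cup\{0\}$, into $Q$ show that $E(S)\preceq E(T)$ whenever $S\subset T$.

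(1). For $q\in\Pri$ we have $E_q\in\mathbf\Pi^0_3\subset\check{\mathbf\Gamma}$; this is where $\xi\ge4$ is needed. So $E(S)\in\check{\mathbf\Gamma}$. Since $e_0^{-1}(E(S))=E_0$, we have $E(S)\notin\mathbf\Gamma$. Apply Theorem~\ref{t:class}.

(2). By Theorem~\ref{t:classif}(2), it remains to show that $E(S)\not\preceq E(T)$ if there is a prime $p\in S\setminus T$. The set $E(T)$ is covered by the compacta $e_q(K_q)$, $q\in T\cup\{0\}$, all of which have $\dim_{\Z_p}\le1$. Hence $E_p\not\preceq E(T)$ by Theorem~\ref{t:obstr}, whereas $E_p\preceq E(S)$. The assertion follows by transitivity.

(3). This follows from Theorem~\ref{t:classif}(4), because $E(S)\cup E(T)=E(S\cup T)$.

(4). Necessity follows from (1). A finite-dimensional space $C\in\mathbf\Gamma$ embeds in some cube $\I^n$. By the decomposition and enlargement theorems~\cite[Chapter 1]{En}, $\I^n$ is a union of finitely many zero-dimensional $G_\delta$-sets $G_i$. Each set $G_i\setminus C$ is in $\check{\mathbf\Gamma}$, so it is the preimage of $E_0$ under a map $G_i\to K_0$. Thus $\I^n\setminus C\preceq E_0\preceq E(S)$, and Theorem~\ref{t:classif}(1) applies.
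\end{proof}

\begin{corollary}
Let $\mathbf\Gamma$ be as in Theorem~\ref{t:main}. The spaces $C_p(X)$ in $\mathbf\Gamma\setminus\check{\mathbf\Gamma}$, with $X$ countable, have exactly $2^{\aleph_0}$ topological types. Among them there are $2^{\aleph_0}$ spaces none of which is homeomorphic to a closed subset of another.
\end{corollary}

\begin{proof}
Only $2^{\aleph_0}$ subsets of $\R^\w$ belong to $\mathbf\Gamma$, which gives the upper bound. For the rest, apply Theorem~\ref{t:main} to a family of $2^{\aleph_0}$ sets of primes that are pairwise incomparable under inclusion.
\end{proof}

\begin{remark}
The set $E_0$ enters the proof of Theorem~\ref{t:main}(2) only through its being nonempty and contained in a Cantor set. So the obstruction cannot be removed by raising the complexity of the target. If $S\not\subset T$, then the space $C_p(X_S)$ built for $\mathbf\Pi^0_4$ has no closed embedding in the space $C_p(X_T)$ built for any of the classes $\mathbf\Gamma$.
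\end{remark}

\end{document}
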